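\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal C}
\newcommand{\ov}{\overline}

\title{A short proof of the finite basis theorem for Catalan semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gusev and Volkov found a basis of three identities for the semiring $\C_n^-$ of order-preserving decreasing maps of an $n$-element chain. We prove their theorem from the definitions in about a page. The proof chooses one extremal factorization of a word and reads off one substitution from it. It needs no matrix representation, linearization, description of the equational theory, or normal form. We also give short proofs of their theorems on the varieties generated by Catalan semirings and of their nonfinite basis theorem, which we extend to $\C_n\times\C_2^-$ for $n\ge3$.
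\end{abstract}

\maketitle

\section{Introduction}

An \emph{ai-semiring} is an algebra $(S,+,\cdot)$ in which $+$ is a semilattice operation, and multiplication is associative and distributes over $+$ on both sides. It is ordered by $a\le b\iff a+b=b$. Sums are least upper bounds, and multiplication preserves the order. An inequality $P\le Q$ between terms abbreviates the identity $P+Q\approx Q$. A set of identities of $S$ is a \emph{basis} for $S$ if every ai-semiring satisfying it satisfies all identities of $S$. An \emph{incline} is an ai-semiring satisfying
\begin{equation}\label{incline}
xy\le x,\qquad yx\le x.
\end{equation}

Let $n\ge2$. The order-preserving maps of $[n]=\{1<\dots<n\}$, acting on the right, form an ai-semiring under pointwise maximum and composition. The \emph{Catalan semirings} $\C_n$ and $\C_n^-$ are its subsemirings of extensive maps ($i\alpha\ge i$ for all $i$) and of decreasing maps ($i\alpha\le i$ for all $i$), respectively. A basis for $\C_n$ goes back to Kl\'ima and Pol\'ak \cite{KP}. The central result of Gusev and Volkov \cite{GV} is a basis for $\C_n^-$.

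\begin{theorem}[{\cite[Theorem 4.12]{GV}}]\label{main}
For every $n\ge2$, the identities \eqref{incline} and
\[
\sigma_n:\quad x_1\cdots x_{n-1}\approx\sum_{i=1}^{n-1}x_1\cdots x_{i-1}\,x_i^{\,n}\,x_{i+1}\cdots x_{n-1}
\]
form a basis for $\C_n^-$.
\end{theorem}

\subsection*{Previous work}
The only complete proof we know is the one in \cite{GV}. It has five ingredients:
\begin{enumerate}
\item[(i)] an embedding of $\C_n^-$ into a semiring of triangular Boolean matrices;
\item[(ii)] Volkov's description \cite{V} of the identities of these matrices;
\item[(iii)] a reduction to inequalities whose lower side has no repeated letter;
\item[(iv)] a description of all such inequalities valid in $\C_n^-$, proved from (i), (ii) and six claims about the occurrences and order of letters;
\item[(v)] an inductive derivation of an infinite family of identities from \eqref{incline} and $\sigma_n$.
\end{enumerate}
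Wu \cite{W} has since proved that every finite incline is finitely based. That paper checks $\sigma_n$ in $\C_n^-$ directly \cite[Section 6.2]{W}, and we use the same check. It also has a cleaner counterpart of (v), a normal form obtained by repeatedly duplicating and merging idempotent blocks \cite[Proposition 3.3]{W}. For the hard direction of Theorem~\ref{main}, it quotes \cite{GV}.

\subsection*{What is new}
Our contribution is the proof in Section~\ref{proof}, which uses none of (i)--(v) and no outside result. It has two steps. In Step~1, a lexicographically extremal choice lets a single instance of $\sigma_n$ do the work of the inductions in \cite{GV,W}. In Step~2, one substitution, defined for arbitrary words, reduces the rest to one line of computation. This replaces both (iii) and (iv).

The words $u_1^na_1u_2^n\cdots a_{m-1}u_m^n$ used below already appear in \cite{GV,W}. Our substitution is modelled on the natural automaton for a language $A_1^*(a_1+\varepsilon)A_2^*\cdots A_m^*$. Such products are standard in the theory of subword-closed languages; see \cite{ACBJ}.

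Sections~\ref{families} and~\ref{nfb} are not needed for Theorem~\ref{main}. They give short proofs of the other principal equational theorems of \cite{GV} and answer two questions asked there.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection*{Conventions}
By distributivity, every term equals a \emph{polynomial}, that is, a sum of a finite nonempty set of nonempty words. So every identity is equivalent to finitely many inequalities $u\le V$, where $u$ is a word and $V$ is a polynomial.

A \emph{subword} is a nonempty subsequence of a word. By \eqref{incline}, \emph{in an incline, passing to a subword can only increase the value of a word}.

We reverse the chain and regard $\C_n^-$ from now on as the set of order-preserving \emph{extensive} maps of $[n]$, with pointwise \emph{minimum} as addition. Thus $\alpha\le\beta$ in $\C_n^-$ means that $i\alpha\ge i\beta$ for all $i$.

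\subsection*{The identities hold}
We have $i\alpha\beta\ge i\alpha$ and $i\alpha\beta\ge i\beta$, so $\C_n^-$ is an incline. In particular, the right side of $\sigma_n$ is at most the left side.

For the converse, take $\alpha_1,\dots,\alpha_{n-1}\in\C_n^-$ and $i_0\in[n]$, and put $i_t=i_{t-1}\alpha_t$. Some $\alpha_t$ fixes $i_t$: either $i_{t-1}=i_t$ for some $t$, or $i_{n-1}=n$ and we take $t=n-1$. Replacing this $\alpha_t$ by $\alpha_t^n$ does not change the image of $i_0$ under $\alpha_1\cdots\alpha_{n-1}$. This proves $\sigma_n$.

\subsection*{The identities suffice}
Let $S$ be an incline satisfying $\sigma_n$. Identifying all variables in $\sigma_n$ gives $s^{n-1}=s^{2n-2}$ for $s\in S$. Since $s^{n-1}\ge s^n\ge s^{2n-2}$, we get $s^{n-1}=s^n$, and hence
\begin{equation}\label{idem}
s^ns^n=s^n.
\end{equation}

Suppose that $u\le V$ holds in $\C_n^-$ but fails in $S$. Fix an evaluation $w\mapsto\ov w$ in $S$ with $\ov u\not\le\ov V$.

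\medskip\noindent\textbf{Step 1: an extremal factorization.}
Consider factorizations
\[
u=u_1a_1u_2\cdots a_{m-1}u_m\qquad(m\ge1),
\]
where the $a_i$ are letters and the \emph{blocks} $u_i$ are possibly empty words. Call a factorization \emph{admissible} if its \emph{pumped word}
\[
w=u_1^na_1u_2^n\cdots a_{m-1}u_m^n
\]
satisfies $\ov w\not\le\ov V$. The factorization with all blocks empty is admissible, since its pumped word is $u$. Among the finitely many admissible factorizations, choose the one with $(|u_1|,|u_2|,\dots)$ lexicographically greatest. We claim that $m<n$.

Otherwise $w=y_1\cdots y_{n-1}z$, where $y_i=u_i^na_i$ and $z$ may be empty. By $\sigma_n$, the element $\ov w$ is the sum of the values of the words
\[
y_1\cdots y_{i-1}\,y_i^n\,y_{i+1}\cdots y_{n-1}z\qquad(1\le i<n).
\]
So for some $i$, the value of this word is not below $\ov V$. The same is then true of its subword
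\[
y_1\cdots y_{i-1}\,(u_ia_i)^n\,r,\qquad\text{where } r=u_{i+1}a_{i+1}\cdots a_{m-1}u_m.
\]
This is the pumped word of the factorization of $u$ whose blocks are $u_1,\dots,u_{i-1},u_ia_i$, followed by $|r|$ empty blocks. That factorization is admissible and lexicographically greater than the chosen one. The claim follows.

\medskip\noindent\textbf{Step 2: a substitution.}
For $1\le i\le j\le m$, put
\[
w_{i,j}=u_i^na_iu_{i+1}^n\cdots a_{j-1}u_j^n,
\]
so that $w_{i,i}=u_i^n$ and $w_{1,m}=w$. Let each letter $x$ act on $[n]$ by
\[
i\cdot x=\min\bigl(\{\,j: i\le j\le m\text{ and }x\text{ occurs in }w_{i,j}\,\}\cup\{n\}\bigr).
\]
This map is extensive. It preserves order, because the set on the right can only shrink as $i$ grows. So we have a substitution into $\C_n^-$.

The letters of $u_i$ fix $i$, and $i\cdot a_i\le i+1$. As the maps preserve order, $1\cdot u\le m$. Since $u\le V$ holds in $\C_n^-$, some word $v=b_1\cdots b_k$ of $V$ has $1\cdot v\le m$.

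Put $i_0=1$ and $i_t=i_{t-1}\cdot b_t$. Then $i_0\le\dots\le i_k\le m<n$, so the letter $b_t$ occurs in $w_{i_{t-1},i_t}$ for each $t$. Therefore
\begin{equation}\label{chain}
\ov w\ \le\ \ov{w_{1,i_k}}\ =\ \ov{w_{i_0,i_1}w_{i_1,i_2}\cdots w_{i_{k-1},i_k}}\ \le\ \ov v\ \le\ \ov V.
\end{equation}
The first two inequalities pass to subwords. The equality holds by \eqref{idem}, since the two words differ only by repetitions of the factors $u_j^n$ at the junctions. This contradicts admissibility and proves Theorem~\ref{main}.\qed

\section{The varieties generated by the two families}\label{families}

Let $\mathfrak C$ be the variety of ai-semirings defined by $x\le xy$ and $x\le yx$. In its members, passing to a subword can only decrease the value. It contains every $\C_n$, again because $i\alpha\beta\ge i\alpha$ and $i\alpha\beta\ge i\beta$.

\begin{lemma}\label{test}
Let $u$ be a word and $V$ a polynomial.
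\begin{enumerate}
\item[(a)] If $u\le V$ holds in $\C_n$, then every subword of $u$ of length less than $n$ is a subword of a word of $V$.
\item[(b)] If $u\le V$ holds in $\C_2^-$, then some word of $V$ uses only letters of $u$.
\item[(c)] If $u\le V$ holds in $\C_{|u|+2}^-$, then some word of $V$ is a subword of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is known \cite{KP}, and we use the usual subword automaton. Let $b_1\cdots b_l$ be the subword. Let a letter $x$ send $i$ to $i+1$ if $i\le l$ and $x=b_i$, and fix $i$ otherwise. These maps lie in $\C_n$. Every word $v$ has $1\cdot v\le l+1$, with equality exactly when $b_1\cdots b_l$ is a subword of $v$. Equality holds for $u$, and hence for some word of $V$.

(b) Send the letters of $u$ to the identity map and all other letters to the constant map $2$. Then $u$ fixes $1$, so some word of $V$ fixes $1$.

(c) Use the substitution of Step~2 with all blocks empty, so that $m=|u|+1<n=|u|+2$. The product $w_{i_0,i_1}\cdots w_{i_{k-1},i_k}$ is now literally a prefix of $u$, and $v$ is a subword of it.
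\end{proof}

Parts (a)--(c) of the next theorem are Theorems 4.2, 5.1, 5.6, 5.7 and 5.11 of \cite{GV}, with (b) essentially due to \cite{KP}. Part (d) answers the last question of \cite[Section 6.3]{GV}. A \emph{pseudovariety} is a class of finite algebras closed under subalgebras, homomorphic images and finite products.

\begin{theorem}\label{all}
\leavevmode
\begin{enumerate}
\item[(a)] The semirings $\C_n^-$ generate the variety of all inclines and the pseudovariety of all finite inclines.
\item[(b)] A basis for $\C_n$ consists of $x\le xy$, $x\le yx$ and
\[
\kappa_n:\quad x_1\cdots x_n\approx\sum_{i=1}^n x_1\cdots x_{i-1}x_{i+1}\cdots x_n.
\]
\item[(c)] The semirings $\C_n$ generate the variety $\mathfrak C$ and the pseudovariety of its finite members.
\item[(d)] The variety generated by all $\C_n$ and all $\C_n^-$ is defined by the inequalities $u\le v+v'$ in which $v$ is a subword of $u$ and $u$ is a subword of $v'$.
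\end{enumerate}
\end{theorem}

\begin{proof}
For pseudovarieties we use a standard fact (see \cite[Chapter II]{BS}): a finite member of the variety generated by a finite algebra $A$ is a homomorphic image of a subalgebra of a finite power of $A$.

(a) By Lemma~\ref{test}(c), an inequality valid in all $\C_n^-$ holds in every incline. Now let $S$ be a finite incline and put $n=|S|+2$. We argue as in \cite[Proposition 2.3]{W}. Every chain $s_1\ge s_1s_2\ge\dots\ge s_1\cdots s_{n-1}$ in $S$ has two equal consecutive terms, say $p=ps_t$. Then $ps_t^n=ps_t$, so $S$ satisfies $\sigma_n$. By Theorem~\ref{main}, $S$ lies in the variety generated by $\C_n^-$.

(b) When $n$ extensive maps are applied in turn to a point of $[n]$, one of them does not move the current point and can be omitted. Hence $\kappa_n$ holds in $\C_n$. Conversely, let $u\le V$ hold in $\C_n$. Repeated use of $\kappa_n$ writes $u$ as a sum of subwords of length less than $n$. By Lemma~\ref{test}(a), each of these is below $V$ throughout $\mathfrak C$.

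(c) By Lemma~\ref{test}(a) with $n>|u|$, an inequality $u\le V$ valid in all $\C_n$ holds in $\mathfrak C$. If $S\in\mathfrak C$ is finite and $n=|S|+1$, then every chain $s_1\le s_1s_2\le\dots\le s_1\cdots s_n$ has two equal consecutive terms. So $S$ satisfies $\kappa_n$, and (b) applies.

(d) The listed inequalities hold in all inclines and in $\mathfrak C$. If $u\le V$ holds in both families, then Lemma~\ref{test}(a),(c) gives $v,v'\in V$ as in the statement. Then $u\le v+v'$ implies $u\le V$.
\end{proof}

\section{The nonfinite basis theorem}\label{nfb}

For $k\ge2$, take distinct letters $x_i,z_i$ and put
\[
A_k=x_1\cdots x_k\,x_{k+2}\cdots x_{2k+1},\qquad
B_k=z_0x_1z_1x_2\cdots x_{2k+1}z_{2k+1}.
\]
Following \cite{GV}, let $\tau_k$ be the inequality $x_1\cdots x_{2k+1}\le A_k+B_k$.

\begin{theorem}\label{infinite}
A variety of ai-semirings that contains $\C_3$ and $\C_2^-$ and satisfies $\tau_k$ for infinitely many $k$ has no finite basis. In particular, $\C_n\times\C_m^-$ has no finite basis for $n\ge3$ and $m\ge2$, and neither does the variety generated by all Catalan semirings.
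\end{theorem}

Gusev and Volkov prove this with $\C_3^-$ in place of $\C_2^-$, with all $\tau_k$ assumed, and with $m\ge3$ \cite[Propositions 4.13 and 5.12, Theorem 4.14]{GV}. They ask whether $\C_3\times\C_2^-$ is finitely based, and Theorem~\ref{infinite} shows that it is not. Earlier, Yue, Ren and Gao \cite{YRG} showed that the product of $\C_2^-$ with a certain three-element subsemiring of $\C_3$ has no finite basis.

\begin{lemma}\label{rigid}
Let $u\le V$ hold in $\C_3$ and in $\C_2^-$, with $|u|\le2k$. Let $\varphi$ substitute nonempty words for letters, let $p,q$ be possibly empty words, and write $\widehat v=p\,\varphi(v)\,q$. If $\widehat v\in\{A_k,B_k\}$ for all $v\in V$, then $u\in V$.
\end{lemma}

\begin{proof}
Order the letters of $B_k$ by their positions, so that $A_k$ and $B_k$ are strictly increasing words. By Lemma~\ref{test}(a), $\widehat s$ is a subword of $B_k$ for every subword $s$ of $u$ of length one or two. Hence $\widehat u$ is strictly increasing, and so is a subword of $B_k$.

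By Lemma~\ref{test}(b), some $v\in V$ uses only letters of $u$. As $\widehat u$ and $\widehat v$ are both strictly increasing, $u$ has no repeated letter and $v$ is a subword of $u$.

Suppose that a letter $x$ of $u$ is missing from $v$. Then $|\widehat v|<|\widehat u|\le|B_k|$, so $\widehat v=A_k$. Since $\widehat u$ has no repeated letter, $\varphi(x)$ has no letter in common with $A_k$. For each letter $y$ of $v$, Lemma~\ref{test}(a) gives $v'\in V$ containing both $x$ and $y$, and necessarily $\widehat{v'}=B_k$.

Thus $p$ is a common prefix of $A_k$ and $B_k$, $q$ is a common suffix, and each such $\varphi(y)$ is a common contiguous factor. But $A_k$ and $B_k$ have different first letters, different last letters, and no common contiguous factor of length two. So $2k=|\widehat v|=|v|<|u|$, a contradiction. Hence $v=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Suppose that there is a finite basis. We may take it to consist of inequalities $u\le V$. Choose $k$ such that $\tau_k$ holds and $2k\ge|u|$ for all of them.

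By the completeness of equational logic \cite[Section II.14]{BS}, the polynomial $A_k+B_k$ can be transformed into $A_k+B_k+x_1\cdots x_{2k+1}$ by steps that exchange
\[
P\,\theta(V)\,Q+R\qquad\text{and}\qquad P\,\theta(u+V)\,Q+R.
\]
Here $u\le V$ is in the basis, $\theta$ substitutes polynomials for letters, and $P,Q,R$ are polynomials, any of which may be absent.

If either displayed polynomial is $A_k+B_k$, then all words of $P\theta(V)Q$ lie in $\{A_k,B_k\}$. Choose words $p\in P$, $q\in Q$ and $\varphi(x)\in\theta(x)$, taking $p$ or $q$ empty if $P$ or $Q$ is absent. Lemma~\ref{rigid} gives $u\in V$, so the step changes nothing. Thus no step leads away from $A_k+B_k$, a contradiction.

For the last assertions, every Catalan semiring satisfies every $\tau_k$ by Theorem~\ref{all}(d). Restriction to the top three points of the chain maps $\C_n$ homomorphically onto a copy of $\C_3$. Likewise, restriction to the top two points maps $\C_m^-$ onto a copy of $\C_2^-$.
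\end{proof}

\end{document}
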